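\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remarque}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Om}{\Omega_4^{\mathrm{spin}}}
\DeclareMathOperator{\Tube}{Tube}

\begin{document}

\title{Welded graphs, algebraic closure and concordance of surface-links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify welded links and welded string links up to concordance. The complete invariant is the peripheral system, read in Levine's algebraic closure of the group. The proof treats these objects as Wirtinger presentations, and shows that the algebraic equivalence is generated by two moves on presentations, each of which is realized by a concordance. The same moves classify ribbon knotted punctured spheres up to concordance, and determine which ribbon surface-links are slice. With the addition of a spin bordism class, we obtain a necessary and sufficient condition for any two closed oriented surface-links in $S^4$ to be concordant. Finally, we give infinitely many welded links, and ribbon torus-links, which have isomorphic nilpotent peripheral systems and are pairwise non concordant.
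\end{abstract}

\maketitle

\section*{Introduction}

Two surface-links in $S^4$ are \emph{concordant} if they are the two ends of a smooth embedding of $\Sigma\times[0,1]$ in $S^4\times[0,1]$. For connected oriented surfaces this relation is fully understood: Kervaire proved that all knotted spheres are slice \cite{Ker}, and in general the genus is the only invariant \cite{BS,Sun}. The situation changes with several components. A loop drawn on one component may link the others, and this gives rise to a full set of Milnor invariants \cite{AMY2}. In the opposite direction, Cochran \cite{Coc} and Le Dimet \cite{LD} showed how to build concordances out of homotopical data, but their results concern spheres and disks. To our knowledge, no classification was available in positive genus, even for ribbon tori.

The same problem is open for welded links, which describe ribbon tori through Satoh's Tube map \cite{Sat}. Concordance is here generated by births, saddles and deaths on diagrams, see \cite{BC}. Gaudreau proved that all welded knots are slice \cite{Gau}. For links, Chrisman showed that Milnor invariants are concordance invariants \cite{Chr}, and Audoux, Meilhan and Yasuhara recently gave a combinatorial proof of the invariance of all nilpotent peripheral systems \cite{AMY3}. The best result in the converse direction is due to Colombari \cite{Col}: the $q$--th nilpotent peripheral system classifies welded links up to concordance \emph{and} $w_q$--equivalence. This leaves open the classification up to concordance itself, and the question whether nilpotent data suffice for it.

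The present paper solves both problems. Let $\wh G$ denote Levine's algebraic closure \cite{Lev} of a group $G$. We call \emph{closed peripheral system} the data of the closure of the link group, together with the images of the meridians and longitudes.

\begin{theo*}[Theorem \ref{th:welded}]
Two welded links, or two welded string links, are concordant if and only if their closed peripheral systems are isomorphic.
\end{theo*}

\begin{theo*}[Theorem \ref{th:example}]
There are infinitely many $3$--component welded links with isomorphic nilpotent peripheral systems, which are pairwise non concordant. Their images by the Tube map are pairwise non concordant as well.
\end{theo*}

Our starting point is the main idea of \cite{AMY1}. There, Audoux, Meilhan and Yasuhara identify \emph{welded graphs}, which describe all ribbon surface-links, with Wirtinger presentations. They then classify these objects up to self-virtualization, by passing to a normal form and realizing each algebraic operation on the reduced peripheral system by a move. They point out that the same scheme works for $w_q$--concordance. In both cases the relevant group is nilpotent, so that all generators but one per component can be eliminated. This is impossible for concordance, and we go the other way: we \emph{add} generators, so as to solve equations in the group. The closure is then reached by two moves. One of them adds vertices, and the other changes labels without changing their values in the group. The latter is the Reidemeister~III move of \cite{AMY1}, freed from the condition that an edge cannot be used to modify its own label.

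Both moves make sense for surfaces. For the knotted punctured spheres of \cite{AMY1}, they give a concordance counterpart, in the ribbon case, of the link-homotopy classification proved there. Let $F$ be the free group on the meridians.

\begin{theo*}[Theorem \ref{th:ribbon} and Corollary \ref{cor:ribbon}]
Ribbon knotted punctured spheres are classified up to concordance by their longitudes in $\wh F$. A closed ribbon surface-link is concordant to a trivial one if and only if its longitudes vanish in the closure of its group.
\end{theo*}

For arbitrary closed surfaces we bring in a bordism class, following the surgery method of Kervaire and Cochran.

\begin{theo*}[Theorem \ref{th:general}]
Two closed oriented surface-links in $S^4$ are concordant if and only if their closed peripheral systems admit a matching whose class in $\Om(\wh G)$ is zero.
\end{theo*}

\noindent For ribbon surface-links, this class is given by an explicit formula in terms of the closed peripheral systems (Proposition \ref{prop:formula}). We stress that we do not compute $\wh G$ or $\Om(\wh G)$ in general. In particular, we do not decide whether every spherical $2$--link is slice, nor whether $\wh F$ is residually nilpotent. Proposition \ref{prop:resnil} turns the latter question into a geometric one.

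The paper is organized as follows. Section \ref{sec:graphs} recalls welded graphs and the algebraic closure. Section \ref{sec:moves} introduces the two moves and contains the algebraic core of the paper. It is applied to welded links in Section \ref{sec:welded}, and to surface-links in Section \ref{sec:surfaces}. Section \ref{sec:milnor} compares our invariant with Milnor invariants. The proof of Theorem \ref{th:general} is given in Section \ref{sec:surgery}.

\subsection*{Notation}
In a group, we write $\ov a=a^{-1}$, $a^b=\ov b ab$ and $[a,b]=\ov a\,\ov b ab$. The lower central series of $G$ is $(\gamma_qG)_q$, and $\gamma_\omega G=\bigcap_q\gamma_qG$. If $a,b\in G$ commute, then $a\wedge b\in H_2(G)$ is the class of the corresponding torus. Surfaces are smooth and oriented, links have $\ell$ ordered components, and $F=F(x_1,\dots,x_\ell)$ is the free group.

\section{Welded graphs and closed peripheral systems}\label{sec:graphs}

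\subsection{Wirtinger groups}

We follow \cite[\S1.2 and \S2]{AMY1}. A \emph{$w$--graph} is a finite oriented graph $\Gamma$, with ordered components $\Gamma_1,\dots,\Gamma_\ell$, whose edges are labelled by elements of the free group on the vertices. Some vertices may be \emph{marked}, and these are ordered on each component. We write $(a,b,w)$ for an edge from $a$ to $b$ with label $w$. The group $G(\Gamma)$ is generated by the vertices, with a relation $b=a^w$ for each edge $(a,b,w)$.

\emph{Welded graphs} are $w$--graphs up to a list of moves, of which we only need the following. One may reverse an edge and invert its label. One may create or contract an edge with empty label. One may replace $(a,b,w)$ by $(a,b,a^{\pm1}w)$. Finally, in the presence of an edge $(a,b,u)$, one may \emph{slide} another edge $(b,c,w)$, that is, replace it by $(a,c,uw)$; this is an expansion followed by a push and a contraction.

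Reading the labels along a path $\gamma$ from $a$ to $b$ in $\Gamma_i$ gives a word $w_\gamma$, and $b=a^{w_\gamma}$ in $G(\Gamma)$. The \emph{longitude} of $\gamma$ is $\lambda_\gamma=a^{-k}w_\gamma\in G(\Gamma)$, where $k$ is the total exponent of the vertices of $\Gamma_i$ in $w_\gamma$. We have $\lambda_{\gamma\delta}=\lambda_\gamma\lambda_\delta$, and the longitude of a loop commutes with its base vertex.

A \emph{basing} of $\Gamma$ is the choice, on each component $\Gamma_i$, of:
\begin{itemize}
\item a vertex $\mu_i$, called the \emph{root}, which is the first marked vertex if there is one;
\item an ordered basis of $\pi_1(\Gamma_i,\mu_i)$;
\item a path from $\mu_i$ to each of the other marked vertices.
\end{itemize}
The longitudes $\lambda_{i,s}$ of these loops and paths, together with $G(\Gamma)$ and the roots, form the \emph{peripheral system} of the based graph. When comparing two graphs, we always assume that corresponding components have the same first Betti number and the same number of marked vertices.

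\begin{defi}
A \emph{bouquet} is a $w$--graph whose $i$--th component consists of a root $x_i$ and of edges issuing from $x_i$, of three kinds:
\begin{itemize}
\item \emph{leaves} $(x_i,y,w_y)$, where $y$ is an unmarked univalent vertex;
\item \emph{loops} $(x_i,x_i,\lambda_{i,s})$;
\item \emph{arcs} $(x_i,v,\lambda_{i,s})$, where $v$ is a marked univalent vertex.
\end{itemize}
We identify a leaf with its endpoint $y$. All labels are required to be words in the roots and leaves. Loops and arcs are called \emph{peripheral edges}. They are numbered, and their labels have total exponent zero in the vertices of their own component.
\end{defi}

A bouquet $B$ is naturally based, and its longitudes are the labels of its peripheral edges. Its group is
\begin{equation}\label{eq:pres}
G(B)=\big\langle x_i,\,y\ \big|\ y=x_i^{w_y}\text{ for each leaf at }x_i,\ \ [x_i,\lambda_{i,s}]=1\text{ for each loop}\big\rangle .
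\end{equation}
Note that the label $w_y$ may involve $y$ itself.

\begin{lemme}\label{lem:bouquet}
Any based $w$--graph is equivalent, as a welded graph, to a bouquet with the same peripheral system.
\end{lemme}
\begin{proof}
By creating empty edges, we arrange that the marked vertices other than the roots are univalent and occur in no label. Pick a spanning tree in each component. Using slides along this tree, we turn its edges into edges issuing from the root, and the other edges into loops at the root. Slides and reversals then realize all Nielsen transformations of the loops, and all precompositions of an arc by a loop, so that we can reach the given basing. It remains to multiply the labels of peripheral edges by suitable powers of the roots.
\end{proof}

\begin{lemme}\label{lem:H2}
For a based $w$--graph $\Gamma$, the roots normally generate $G(\Gamma)$ and form a basis of $H_1(G(\Gamma))$. The group $H_2(G(\Gamma))$ is generated by the classes $\mu_i\wedge\lambda_{i,s}$ associated with the loops of the basing.
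\end{lemme}
\begin{proof}
By Lemma \ref{lem:bouquet} we may use presentation \eqref{eq:pres}. In the presentation complex, the cell of a leaf has boundary $x_i-y$, and these boundaries are independent. The cell of a loop has zero boundary, and is the image of a torus. Hence these tori generate the second homology of the complex, which surjects onto $H_2(G(\Gamma))$.
\end{proof}

\subsection{Algebraic closure}

Let $G$ be a group and $F'$ the free group on unknowns $z_1,\dots,z_n$. A system of equations $z_j=w_j$, for $j=1,\dots,n$, is \emph{contractible} if each $w_j$ lies in the kernel of the projection $G*F'\to F'$. The group $G$ is \emph{closed} if every contractible system has a unique solution in $G$. Levine \cite{Lev} constructed a homomorphism $G\to\wh G$ which is universal among homomorphisms from $G$ to closed groups. This is the \emph{algebraic closure} of $G$, a group-theoretic version of the Vogel localization used in \cite{LD}.

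We call \emph{Levine map} a homomorphism between finitely presented groups whose image normally generates the target, and which is bijective on $H_1$ and surjective on $H_2$. We shall use the two following results of \cite{Lev}.
\begin{itemize}
\item[(L1)] A Levine map induces an isomorphism of closures.
\item[(L2)] If $G$ is finitely presented, then $\wh G$ is the direct limit of a sequence $G=P_0\to P_1\to\cdots$ in which each $G\to P_k$ is a Levine map.
\end{itemize}

\begin{remarque}\label{rem:closed}
A central extension of a closed group is closed. Indeed, each unknown has exponent sum zero in $w_j$, so that the value of $w_j$ only depends on the unknowns modulo the center. A solution in the quotient therefore lifts uniquely. In particular nilpotent groups are closed, and so are their inverse limits.
\end{remarque}

\begin{defi}
The \emph{closed peripheral system} of a based $w$--graph $\Gamma$ is the group $\wh G(\Gamma)$, closure of $G(\Gamma)$, together with the images of the $\mu_i$ and of the $\lambda_{i,s}$. Two such systems are \emph{isomorphic} if there are an isomorphism $\varphi:\wh G(\Gamma)\to\wh G(\Gamma')$ and elements $g_i\in\wh G(\Gamma')$ such that
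\[
\varphi(\mu_i)=(\mu'_i)^{g_i}\qquad\text{and}\qquad\varphi(\lambda_{i,s})=(\lambda'_{i,s})^{g_i},
\]
with $g_i=1$ whenever the $i$--th component has a marked vertex. They are \emph{strictly isomorphic} if all the $g_i$ can be taken trivial.
\end{defi}

\begin{remarque}\label{rem:forest}
If $\Gamma$ has no loop, then $H_2(G(\Gamma))=0$, so that $x_i\mapsto\mu_i$ defines a Levine map $F\to G(\Gamma)$. Hence $\wh G(\Gamma)=\wh F$, and the closed peripheral system is a tuple of elements of $\wh F$.
\end{remarque}

\section{Two moves on Wirtinger presentations}\label{sec:moves}

\begin{defi}
Let $B$ and $B'$ be bouquets.
\begin{itemize}
\item We say that $B'$ is obtained from $B$ by a \emph{leaf move} if it is obtained by adding finitely many leaves. The old labels are unchanged. The new labels are arbitrary, and may involve the new leaves.
\item We say that $B'$ is obtained from $B$ by a \emph{relabelling} if they have the same underlying graph, and the two labels of each edge are equal in $G(B')$.
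\end{itemize}
\end{defi}

In both cases there is a homomorphism $G(B)\to G(B')$ which is the identity on vertices. It preserves roots and longitudes, so it is a Levine map by Lemma \ref{lem:H2}. By (L1), the closed peripheral systems of $B$ and $B'$ are strictly isomorphic. The purpose of this section is to prove the converse.

\begin{theo}\label{th:moves}
Two bouquets have strictly isomorphic closed peripheral systems if and only if they are related by a finite sequence of leaf moves, relabellings and their inverses.
\end{theo}

We prepare two lemmas. The first one shows that leaves can account for all the elements of the closure.

\begin{lemme}\label{lem:leaves}
Let $B$ be a bouquet and $f:G(B)\to P$ a Levine map. There is a leaf move $B\to B^+$ such that $f$ extends to a surjective Levine map $G(B^+)\to P$. In particular, any finite subset of $\wh G(B)$ is represented by words after a leaf move.
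\end{lemme}
\begin{proof}
The group $P$ is finitely generated, and normally generated by the images of the roots. It is hence generated by these images and finitely many conjugates $y_j=f(x_{i_j})^{p_j}$. Write each $p_j$ as a word $w_j$ in the roots and the $y_k$, and add the leaves $(x_{i_j},y_j,w_j)$. Then $f$ extends to a surjection, which is a Levine map since $f$ and $G(B)\to G(B^+)$ are. The last assertion follows from (L2).
\end{proof}

Following Levine, we say that a normal subgroup $N$ of a group $G$ is \emph{invisible} if it is finitely normally generated and $N=[G,N]$. The kernel $N$ of a surjective Levine map $G\to P$ is invisible. Indeed $P$ is finitely presented, and we have Stallings' exact sequence \cite{Sta}
\[
H_2(G)\to H_2(P)\to N/[G,N]\to H_1(G)\to H_1(P).
\]
Levine observed that an invisible subgroup provides two solutions of a single system of equations. In the next lemma, we turn this system into a bouquet, and each of the two solutions into a relabelling.

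\begin{lemme}\label{lem:key}
Let $B_0$ and $B_1$ be bouquets which differ only by the labels $\lambda^0_e$ and $\lambda^1_e$ of their peripheral edges $e$. Suppose that all the words $n_e=\ov{\lambda^0_e}\lambda^1_e$ lie in an invisible subgroup $N$ of $G(B_1)$. Then there are leaf moves $B_0\to B_0^+$ and $B_1\to B_1^+$, and a bouquet $B^*$, such that both $B_0^+$ and $B_1^+$ are obtained from $B^*$ by a relabelling.
\end{lemme}
\begin{proof}
Set $G=G(B_1)$. Complete the $n_e$ into a finite family of words $(n_j)_j$ which normally generates $N$. Since the roots normally generate $G$, the subgroup $[G,N]$ is the normal closure of the elements $\ov x_i\,x_i^{m}$ with $m\in N$. As $N=[G,N]$, we can write in $G$
\begin{equation}\label{eq:system}
n_j=\prod_{s\in S_j}\big((\ov x_{i_s}\,x_{i_s}^{m_s})^{\varepsilon_s}\big)^{g_s}.
\end{equation}
Here the $S_j$ are disjoint finite ordered sets, $\varepsilon_s=\pm1$, each $g_s$ is a word, and each $m_s$ is a word given as a product of conjugates of the $n_k^{\pm1}$.

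Introduce a new letter $z_s$ for each $s\in\bigcup_jS_j$, and consider the words
\[
Z_j=\prod_{s\in S_j}\big((\ov x_{i_s}\,z_s)^{\varepsilon_s}\big)^{g_s}.
\]
Let $M_s$ be the word obtained from the given expression of $m_s$ by replacing each $n_k$ with $Z_k$. We define three bouquets. Each of them has the common leaves of $B_0$ and $B_1$, and a new leaf $z_s$ at $x_{i_s}$ for each $s$. The remaining labels are as follows:
\[
\begin{array}{c|ccc}
 & B_0^+ & B^* & B_1^+\\ \hline
\text{leaf } z_s & 1 & M_s & m_s\\[2pt]
\text{peripheral edge } e & \lambda^0_e & \lambda^0_eZ_e & \lambda^1_e
\end{array}
\]
The labels of $B^*$ are admissible, since $Z_e$ has total exponent zero in each component. The bouquets $B_0^+$ and $B_1^+$ are obtained from $B_0$ and $B_1$ by leaf moves.

In $G(B_0^+)$ we have $z_s=x_{i_s}$. Hence $Z_j=1$ for all $j$, and $M_s=1$ for all $s$. So $B^*\to B_0^+$ is a relabelling.

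In $G(B_1^+)$ the relations of $G$ hold, and $z_s=x_{i_s}^{m_s}$. Hence $Z_j=n_j$ by \eqref{eq:system}, so that $M_s=m_s$ and $\lambda^0_eZ_e=\lambda^1_e$. So $B^*\to B_1^+$ is a relabelling too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moves}]
Suppose that $B$ and $B'$ have strictly isomorphic closed peripheral systems. We identify their roots, their peripheral edges and their closures. Write $\wh G(B)$ as the direct limit of a sequence $(P_k)_k$ as in (L2). Since $G(B')$ is finitely presented, its map to $\wh G(B)$ lifts to some $P=P_k$. For $k$ large enough, the finitely many equalities between roots and between longitudes already hold in $P$. We thus have a Levine map $f:G(B)\to P$ and a homomorphism $f':G(B')\to P$, which agree on roots and longitudes.

Add to $B$ a copy of all the leaves of $B'$, with their labels. This is a leaf move, and $f$ and $f'$ together define a Levine map from the new group to $P$. By Lemma \ref{lem:leaves}, further leaves give a bouquet $B_0$ and a surjective Levine map $G(B_0)\to P$.

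Let $B_1$ have the same leaves as $B_0$, but the peripheral labels of $B'$. It is obtained from $B'$ by a leaf move. The labels of $B_0$ and $B_1$ agree in $P$, so the same assignment on vertices defines a surjection $G(B_1)\to P$. The tori of Lemma \ref{lem:H2} for $B_0$ and for $B_1$ have the same images in $H_2(P)$. This surjection is therefore also a Levine map. Its kernel is invisible and contains the words $\ov{\lambda^0_e}\lambda^1_e$, and Lemma \ref{lem:key} concludes the proof.
\end{proof}

\begin{remarque}\label{rem:reroot}
Suppose that the closed peripheral systems of $B$ and $B'$ are isomorphic, with conjugating elements $g_i$. After a leaf move on $B'$, the $g_i$ are represented by words (Lemma \ref{lem:leaves}). For each unmarked component, add a leaf $(x'_i,\tilde x_i,g_i)$ and take $\tilde x_i$ as a new root. This conjugates the meridian and the longitudes by $g_i$, so that the isomorphism becomes strict for the new basing.
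\end{remarque}

\section{Application to welded links and string links}\label{sec:welded}

\subsection{Statement}

Welded links and string links are Gauss diagrams on circles and on intervals, up to the Reidemeister moves and the commutation of adjacent tails. As in \cite[\S1.3]{AMY1}, we read a Gauss diagram $D$ as a $w$--graph. Its vertices are points of the strands where the tails are gathered, together with the marked endpoints of the intervals. The label of an edge lists the heads met along it, each head being named after the vertex which carries its tail, with the sign of the arrow as exponent. Free reduction of labels is achieved by Reidemeister II moves, and a vertex without tails may be added or forgotten. We base $D$ using the orientation of the strands. The isomorphism class of its closed peripheral system does not depend on the roots chosen on the circles.

A \emph{birth} adds a circle with no arrow endpoint, and a \emph{death} deletes one. A \emph{saddle} cuts the strands at two points and reconnects them in the other way compatible with the orientations. A sequence of welded moves, births, saddles and deaths traces out an abstract surface. It is a \emph{concordance} if this surface is a union of $\ell$ annuli, or of $\ell$ squares for string links, the $i$--th of which joins the two $i$--th components.

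\begin{theo}\label{th:welded}
Two welded links, or two welded string links, are concordant if and only if their closed peripheral systems are isomorphic.
\end{theo}

\subsection{Invariance}

\begin{lemme}\label{lem:inv}
Concordant diagrams have isomorphic closed peripheral systems.
\end{lemme}
\begin{proof}
Let $D_0,\dots,D_N$ be the successive diagrams of a concordance, with trace $S$. Each step takes place in a few short intervals, or on a circle without arrows, and $D_k$ and $D_{k+1}$ coincide elsewhere. Add vertices at the ends of these intervals. Join each vertex in the common part of $D_k$ to its copy in $D_{k+1}$ by an edge with empty label. We obtain a $w$--graph $\Lambda$ drawn on $S$, which contains all the $D_k$.

The surface $S$ is obtained from $\Lambda$ by attaching $2$--cells, and we claim that the boundary of each cell has trivial longitude in $G(\Lambda)$. For a cell between an unchanged edge and its copy, the two labels are equal in $G(\Lambda)$. For a birth, a saddle or a death, all labels are empty. For a cell between the two versions of an interval involved in a welded move, the two words read along this interval are equal in $G(\Lambda)$, except for the Reidemeister~I move, where they differ by a meridian. For the Reidemeister~III move, this equality is a Wirtinger relation. This proves the claim.

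Hence the longitude of a path in $\Lambda$ only depends on its homotopy class in $S$. The components of $S$ are annuli or squares, so each loop of $\Lambda$ is homotopic in $S$ to a loop of $D_0$. By Lemma \ref{lem:H2}, $G(D_0)\to G(\Lambda)$ is a Levine map, and so is $G(D_N)\to G(\Lambda)$. By (L1), the three closures are identified. A path in $\Lambda$ between the two $i$--th roots conjugates the meridian and longitude of $D_0$ to those of $D_N$. For string links, we take this path along a side of the square, where all labels are empty.
\end{proof}

\subsection{Realizing the moves}

Let $B$ be a bouquet with exactly one peripheral edge per component, and choose an order on its leaves. We define a Gauss diagram $D(B)$ as follows. If the $i$--th component of $B$ has leaves $(x_i,y_j,w_j)$ for $1\le j\le k$ and longitude $\lambda$, then the $i$--th strand of $D(B)$ reads
\[
x_i\xrightarrow{\ w_1\ }y_1\xrightarrow{\ \ov w_1w_2\ }y_2\longrightarrow\cdots\longrightarrow y_k\xrightarrow{\ \ov w_k\lambda\ }\ast,
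\]
where $\ast$ is either $x_i$ again or the final endpoint. In other words, each leaf becomes a finger $w_j\,\ov w_j$ with the tails of $y_j$ at its tip. Clearly $D(B)$ has the same group and peripheral system as $B$.

Conversely, every based diagram has this form after some Reidemeister I moves. It suffices to take for $w_j$ the product of the first $j$ labels on the strand.

\begin{lemme}\label{lem:real}
If $B'$ is obtained from $B$ by a leaf move or a relabelling, and the orders on the common leaves agree, then $D(B)$ and $D(B')$ are concordant.
\end{lemme}
\begin{proof}
Consider first a leaf move. For each new leaf $y$, perform the birth of a circle, which will carry the tails named $y$. Next, for each new leaf $y$, insert $w_y\ov w_y$ at the desired place of the strand by Reidemeister II moves. Finally, join the circle of $y$ to the point between $w_y$ and $\ov w_y$ by a saddle. The result is $D(B')$. Each saddle cancels a birth in the trace, so this is a concordance.

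Consider now a relabelling. The diagrams $D=D(B)$ and $D'=D(B')$ have the same vertices and edges, and the labels $u$ and $u'$ of each edge are equal in $G(D')$. On each edge of $D$, replace $u$ by $u'\,\ov{u'}\,u$, and use a saddle to split off the subarc which reads $\ov{u'}u$. We obtain the union of $D'$ with some circles. These circles carry no tails, the tails of their heads all lie on $D'$, and their labels are trivial in $G(D')$.

Let $C$ be one of these circles, and $(a,b,w)$ an edge of $D'$. Create, anywhere on $C$, a cancelling pair of heads $\ov a\,a$ with tails at $a$. Push the second tail along the edge from $a$ to $b$. Its head lies on $C$, away from this edge, so the exchange moves of \cite[\S1.1]{AMY1} apply. They turn the letter $a$ into $wb\ov w$ and leave $D'$ unchanged. We can thus insert, anywhere in the label of $C$, any defining relator of $G(D')$, and likewise its inverse. Hence this label can be made empty by welded moves, and $C$ is removed by a death. Each death cancels a saddle in the trace, so this is again a concordance.
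\end{proof}

\begin{proof}[Proof of Theorem \ref{th:welded}]
One direction is Lemma \ref{lem:inv}. For the other one, write the two diagrams as $D(B)$ and $D(B')$. Apply Remark \ref{rem:reroot}: by Lemma \ref{lem:real} the leaf moves are concordances, and the new roots are tips of fingers. We read the diagram from these new roots, and write it again in the form $D(B')$. We may thus assume that the isomorphism is strict.

The proof of Theorem \ref{th:moves} then provides a sequence
\[
B\to B_0\to B_0^+\leftarrow B^*\to B_1^+\leftarrow B_1\leftarrow B'
\]
of leaf moves and relabellings. Order the leaves of $B^*$ compatibly with those of $B$ and of $B'$, and apply Lemma \ref{lem:real} to each step.
\end{proof}

\begin{cor}\label{cor:string}
The longitudes define a bijection between concordance classes of $\ell$--component welded string links, and tuples $(\lambda_1,\dots,\lambda_\ell)\in\wh F^{\,\ell}$ such that the class of $\lambda_i$ in $H_1(\wh F)=\Z^\ell$ has zero $i$--th coordinate.
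\end{cor}
\begin{proof}
Injectivity follows from Theorem \ref{th:welded} and Remark \ref{rem:forest}. By Lemma \ref{lem:leaves}, any such tuple is represented by words in some bouquet without peripheral edges, and we use these words as labels of arcs.
\end{proof}

\begin{cor}\label{cor:slice}
A welded link is concordant to the unlink if and only if its longitudes are trivial in the closure of its group.
\end{cor}
\begin{proof}
The condition is necessary by Theorem \ref{th:welded}. If it holds, then the longitudes are trivial in some group $P_k$ of (L2). Since $H_2(G)\to H_2(P_k)$ is onto, Lemma \ref{lem:H2} gives $H_2(P_k)=0$. The meridians then define a Levine map $F\to P_k$, and the closed peripheral system is that of the unlink.
\end{proof}

\begin{remarque}
Here are two cases where the invariant is easily computed. The group of a classical homology boundary link maps onto $F$ by a Levine map which kills the longitudes. Hence these links, and all their sublinks, are slice as welded links.

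Next, consider a $2$--component welded link whose two linking numbers are coprime. The two tori of Lemma \ref{lem:H2} generate $H_2(\Z^2)$, so that the abelianization $G\to\Z^2$ is a Levine map and $\wh G=\Z^2$. Such a link is therefore determined up to concordance by its linking numbers.
\end{remarque}

\section{Application to surface-links}\label{sec:surfaces}

\subsection{Ribbon surface-links}

The surface $\Tube(\Gamma)$ of \cite[\S1.4]{AMY1} has the following description. It lies in $S^4$, or in $B^4$ if $\Gamma$ has marked vertices. Start with a trivial surface $O$ made of a sphere for each unmarked vertex, and of a disk for each marked vertex, the disks being bounded by a fixed unlink. The group of $O$ is free on the vertices. For each edge $(a,b,w)$, attach to $O$ a $1$--handle from $a$ to $b$, compatible with the orientations, whose core represents $w$. Recall that such a $1$--handle on a surface is determined, up to isotopy, by the homotopy class of its core in the complement of the surface \cite{Boy}.

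The Tube map is well defined on welded graphs, and reaches all ribbon surface-links. It identifies $G(\Gamma)$ with the group of the surface, and the longitudes of paths in $\Gamma$ with the push-offs of paths on the surface \cite[\S2.1--2.2]{AMY1}. Here and below, a component is pushed off with the framing for which its loops have linking number zero with it. The belt circles of the handles have trivial push-offs, and so do the boundary circles. For surfaces with boundary, concordances are required to be products on the boundary.

\begin{prop}\label{prop:tube}
If $B'$ is obtained from $B$ by a leaf move or a relabelling, then $\Tube(B)$ and $\Tube(B')$ are concordant.
\end{prop}
\begin{proof}
A leaf move adds trivial spheres, each of which is then joined to a root by one $1$--handle. In the trace, these $0$--handles and $1$--handles cancel in pairs.

Consider a relabelling. We build $\Sigma=\Tube(B)$ and $\Sigma'=\Tube(B')$ on the same surface $O$, with disjoint $1$--handles $h_e$ and $h'_e$. Let $\Sigma^*$ be the result of attaching all of them to $O$. Let $k_e$ be a parallel copy of $h'_e$. We may think of $h'_e$ and $k_e$ as the two halves of a thicker handle, cut lengthwise, and we choose $h_e$ so that it coincides with $k_e$ near its feet.

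The cores of $h_e$ and $k_e$ represent the labels of $e$ in $B$ and in $B'$. These are equal in $G(B')$, which is the group of $\Sigma'$. There is hence an ambient isotopy, fixing $\Sigma'$, which takes each $h_e$ to $k_e$. After this isotopy, the slit between $k_e$ and $h'_e$ is an embedded $2$--handle for $\Sigma^*$, whose attaching circle runs once over $k_e$ and once over $h'_e$. Surgery along these $2$--handles restores the thick handles, and yields a surface isotopic to $\Sigma'$.

We obtain a cobordism from $\Sigma$ to $\Sigma'$, made of the $1$--handles $h'_e$ followed by these $2$--handles. The attaching circle of the $2$--handle associated with $e$ crosses the belt circle of $h'_e$ once, and misses the other belt circles. So the handles cancel in pairs, and the cobordism is a concordance.
\end{proof}

The push-offs of the loops on the $i$--th component of a surface-link form a subgroup of $\wh G$, which we call the \emph{$i$--th longitude group}. For $\Tube(\Gamma)$, it is generated by the longitudes of the loops of $\Gamma_i$.

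\begin{lemme}\label{lem:topinv}
A concordance between two surface-links induces an isomorphism between the closures of their groups. It preserves each pair formed by a meridian and its longitude group, up to conjugation. For Tubes of forests with a marked vertex on each component, it is a strict isomorphism of closed peripheral systems.
\end{lemme}
\begin{proof}
Let $X$ and $X'$ be the exteriors of the surfaces, and $W$ that of the concordance. By Alexander duality, the inclusions of $X$ and $X'$ in $W$ are homology equivalences, and the meridians normally generate $\pi_1(W)$. So both inclusions induce Levine maps, and (L1) applies. Meridians and push-offs are transported along the concordance, whence the second assertion.

In the last case, we take the base point and the meridians in $\partial B^4$, where the concordance is a product. All loops on the surfaces have trivial push-offs, so that the longitude of an arc between two boundary circles does not depend on the arc. It is therefore preserved.
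\end{proof}

\begin{theo}\label{th:ribbon}
Let $\Gamma$ and $\Gamma'$ be welded graphs. If their closed peripheral systems are isomorphic for some basings, then $\Tube(\Gamma)$ and $\Tube(\Gamma')$ are concordant. The converse holds in each of the following cases:
\begin{enumerate}
\item the graphs are forests with a marked vertex on each component, that is, the surfaces are ribbon knotted punctured spheres;
\item there is no marked vertex, and each longitude group of $\Gamma$ is free or free abelian.
\end{enumerate}
\end{theo}
\begin{proof}
By Lemma \ref{lem:bouquet}, we may assume that the graphs are bouquets. By Remark \ref{rem:reroot}, Proposition \ref{prop:tube} and Lemma \ref{lem:bouquet} again, we may assume that the isomorphism is strict. The first assertion then follows from Theorem \ref{th:moves} and Proposition \ref{prop:tube}.

The converse in case (1) is Lemma \ref{lem:topinv}. In case (2), the same lemma identifies the $i$--th longitude groups of $\Gamma$ and $\Gamma'$. The two basings give two generating tuples of this group, whose common length is the genus. In a free or free abelian group, two generating tuples of the same length differ by Nielsen transformations, and these are changes of basing.
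\end{proof}

\begin{cor}\label{cor:ribbon}
\begin{enumerate}
\item Ribbon knotted punctured spheres are classified up to concordance by their longitudes in $\wh F$. In particular, two welded string links are concordant if and only if their Tubes are.
\item A closed ribbon surface-link is concordant to the trivial surface-link with the same genera if and only if its longitude groups are trivial.
\end{enumerate}
\end{cor}
\begin{proof}
The first point follows from Theorem \ref{th:ribbon}, Remark \ref{rem:forest} and Corollary \ref{cor:string}. For the second one, the proof of Corollary \ref{cor:slice} shows that a closed peripheral system with trivial longitudes is that of the trivial surface-link.
\end{proof}

\subsection{Arbitrary closed surface-links}

A concordance between closed surfaces identifies them by a diffeomorphism which need not respect any graph structure. To account for this, we add a bordism class, and we no longer assume the surfaces to be ribbon.

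Let $\Sigma$ and $\Sigma'$ be closed surface-links in $S^4$, with exteriors $X$ and $X'$ and groups $G$ and $G'$. The exteriors inherit spin structures from $S^4$. Our framing convention identifies $\partial X$ with $\Sigma\times S^1$, and $\partial X'$ with $\Sigma'\times S^1$.

\begin{defi}
A \emph{matching} from $\Sigma$ to $\Sigma'$ consists of:
\begin{itemize}
\item a diffeomorphism $\phi:\Sigma\to\Sigma'$ preserving the orientations and the order of the components;
\item a spin structure on the closed manifold $M=X\cup_{\phi\times\mathrm{id}}-X'$, extending those of $X$ and $X'$;
\item a map $f:M\to K(\wh G,1)$ which induces the canonical map on $\pi_1(X)$, and whose restriction to $X'$ induces an isomorphism $\wh{G'}\to\wh G$.
\end{itemize}
Its \emph{class} is $[M,f]\in\Om(\wh G)$.
\end{defi}

Thus a matching exists precisely when there is an isomorphism of closures which carries meridians and push-offs of $\Sigma'$ to those of $\Sigma$, up to a conjugation on each component, along a diffeomorphism preserving the induced spin structures on the surfaces.

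\begin{theo}\label{th:general}
Two closed surface-links in $S^4$ are concordant if and only if there is a matching between them whose class is zero.
\end{theo}

The proof is postponed to Section \ref{sec:surgery}. When $\Sigma$ is a union of spheres and $\Sigma'$ is trivial, this is essentially Cochran's slicing criterion \cite{Coc}. For ribbon surface-links, the class can be made explicit. This completes Theorem \ref{th:ribbon} for closed surfaces, without any assumption on the longitude groups.

\begin{prop}\label{prop:formula}
Let $\Sigma=\Tube(\Gamma)$ and $\Sigma'=\Tube(\Gamma')$ be closed, and let $H_i$ and $H'_i$ be the handlebodies of their ribbon fillings. The class of a matching is
\[
\sum_{i=1}^\ell\,[N_i\times S^1],\qquad\text{where }N_i=H_i\cup_\phi-H'_i .
\]
Here $\pi_1(N_i)$ is mapped to $\wh G$ by the longitudes, the circle is mapped to the $i$--th meridian, and the spin structure extends that of $\Sigma_i\times S^1$.
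\end{prop}
\begin{proof}
Push the filling $H=\bigsqcup_iH_i$ into $B^5$, so that it becomes embedded, with a minimum for each vertex of $\Gamma$ and a critical point of index $1$ for each edge. Its exterior $Z$ is a spin manifold with boundary $X\cup(H\times S^1)$. It is built with a $1$--handle for each vertex and a $2$--handle for each Wirtinger relation, so that $\pi_1(X)\to\pi_1(Z)$ is an isomorphism. Hence $f|_X$ extends over $Z$, and likewise $f|_{X'}$ extends over the manifold $Z'$ associated with $\Gamma'$. Gluing $Z$ and $Z'$ to $M\times[0,1]$, along $X\times\{1\}$ and $X'\times\{1\}$, we obtain a spin bordism over $K(\wh G,1)$ from $M$ to $\bigsqcup_iN_i\times S^1$.
\end{proof}

\section{Comparison with Milnor invariants}\label{sec:milnor}

The \emph{nilpotent peripheral systems} of a link are the images of its peripheral system in the groups $G/\gamma_qG$. They determine all its Milnor invariants. By Remark \ref{rem:closed}, they are determined by the closed peripheral system, and we now show that the converse fails. Our example is modelled on the torus bundle whose closure was computed by Cha and Orr \cite{CO}.

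Set $w=[x,y]$. For each odd integer $d\ge1$, let $L_d$ be the welded link given by the bouquet with roots $x,y,u$, no leaves, and longitudes
\[
\lambda_x=y^2[u,w],\qquad\lambda_y=x^2,\qquad\lambda_u=w^d .
\]

\begin{theo}\label{th:example}
For every $q$, the $q$--th nilpotent peripheral systems of the links $L_d$ are all isomorphic. The links $L_d$ are pairwise non concordant, and so are the ribbon torus-links $\Tube(L_d)$.
\end{theo}
\begin{proof}
In $G(L_d)$, the relation $[y,x^2]=1$ gives $w^x=\ov w$, hence $[w^m,x]=w^{-2m}$ for all $m$. So the order of $w$ in any nilpotent quotient is a power of $2$, and $w$ is a power of $w^d$ there. Since $u$ commutes with $w^d$, we obtain
\begin{equation}\label{eq:omega}
[u,w]\in\gamma_\omega G(L_d).
\end{equation}
The nilpotent quotients of $G(L_d)$ are therefore those of
\[
K=\big\langle x,y,u\ \big|\ [x,y^2],\ [y,x^2],\ [u,w]\big\rangle,
\]
and the longitudes become $y^2$, $x^2$ and $w^d$.

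In $K$ we have $w^x=w^y=\ov w$. Write $d=2k+1$. Then $(yw^k)^2=y^2$ and $[x,yw^k]=w^d$, so there is an endomorphism $\psi$ of $K$ which fixes $x$ and $u$, and sends $y$ to $yw^k$. It is the identity on $H_1$, so it induces automorphisms of all nilpotent quotients. Moreover $y^{w^j}=yw^{2j}$ and $y^{xw^j}=yw^{2j-1}$. Hence $\psi(y)$ is the conjugate of $y$ by an element of $\langle x,y\rangle$, and this element commutes with $x^2$. Thus $\psi$ carries the nilpotent peripheral systems of $L_1$ to those of $L_d$.

To tell the links apart, let $\Z_2$ be the ring of $2$--adic integers, and endow the set $\Z_2\times\Z_2\times(\Z_2/\Z)$ with the group law
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
Let $P$ be its semidirect product with a group of order two, whose generator $\tau$ acts by $(a,b,c)\mapsto(-a,-b,c)$. The subgroup $\Z_2/\Z$ is central in $P$, and the quotient is an inverse limit of finite $2$--groups. So $P$ is closed by Remark \ref{rem:closed}, and homomorphisms $\wh G\to P$ are the same as homomorphisms $G\to P$.

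Consider all the homomorphisms $\rho:\wh G(L_d)\to P$ which send the second meridian $y$ to an element with trivial square. For such a $\rho$, we have $\rho(\lambda_x)=\rho([u,w])$. This element is central by \eqref{eq:omega}, so that its $d$--th power is $\rho([u,w^d])=1$. On the other hand, set
\[
\rho(x)=\tau,\qquad\rho(y)=\tau\cdot(1/d,0,0),\qquad\rho(u)=(0,1,0).
\]
Then $\rho(x)^2=\rho(y)^2=1$, $\rho(w)=(2/d,0,0)$ and $\rho([u,w])=(0,0,\pm2/d)$. The three relations of $G(L_d)$ are satisfied, and $\rho(\lambda_x)$ has order exactly $d$.

Therefore $d$ is the largest order of the image of the first longitude group, among all such $\rho$. This number only depends on the conjugacy classes in $\wh G$ of the second meridian and of the first longitude group. It is a concordance invariant of $L_d$ by Lemma \ref{lem:inv}, and of $\Tube(L_d)$ by Lemma \ref{lem:topinv}.
\end{proof}

The links $L_d$ have nonzero linking numbers. For links whose Milnor invariants all vanish, that is, whose longitudes lie in $\gamma_\omega G$, the corresponding question is equivalent to a known open problem on the closure of free groups.

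\begin{prop}\label{prop:resnil}
The following statements are equivalent:
\begin{enumerate}
\item every welded link with vanishing Milnor invariants is concordant to the unlink;
\item the closure of every finitely generated free group is residually nilpotent.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be a bouquet with one loop per component, let $G=G(B)$, and let $G_0$ be the group of the bouquet obtained by deleting the loops. By Remark \ref{rem:forest}, we have $\wh{G_0}=\wh F$. By (L2) and Stallings' theorem \cite{Sta}, $G_0$ and $\wh F$ have the same nilpotent quotients.

Assume (2), and suppose that the longitudes lie in $\gamma_\omega G$. If they lie in $\gamma_qG_0$, then the kernel of $G_0\to G$ is contained in $\gamma_{q+1}G_0$, so that they lie in $\gamma_{q+1}G_0$. By induction they lie in $\gamma_\omega G_0$. They are hence trivial in $\wh F$, and therefore in $\wh G$. Corollary \ref{cor:slice} gives (1).

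Assume (1), and let $g\in\gamma_\omega\wh F$. By Lemma \ref{lem:leaves}, $g$ is represented by a word in some group $G_0$ as above, and this word lies in $\gamma_\omega G_0$. Add a loop with empty label at each root, and a new component consisting of a root $u$ and a loop labelled by $g$. The resulting welded link has vanishing Milnor invariants, so it is concordant to the unlink, and $g$ is trivial in the closure of its group. Sending $u$ to $1$ retracts this group onto $G_0$, so $g$ is trivial in $\wh F$.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{sec:surgery}

Suppose first that $\Sigma$ and $\Sigma'$ are concordant. The concordance defines a diffeomorphism $\phi$. Its exterior $W$ is a spin manifold with boundary $M$, and $\wh{\pi_1(W)}$ is identified with both $\wh G$ and $\wh{G'}$ by the proof of Lemma \ref{lem:topinv}. The map $W\to K(\wh G,1)$ thus restricts to a matching, whose class is zero.

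Conversely, suppose that a matching has zero class. There is a compact connected spin $5$--manifold $W$ with boundary $M$, and a homomorphism $\pi_1(W)\to\wh G$ which restricts to the canonical map on $G=\pi_1(X)$. We follow the method of \cite{Ker,Coc}, in three steps.

\emph{Step 1.} The groups $G$ and $\pi_1(W)$ are finitely presented. By (L2), the above homomorphism lifts to a homomorphism $\pi_1(W)\to P$, whose restriction to $G$ is a Levine map. We make it surjective by connected sums with copies of $S^1\times S^4$. Its kernel is then finitely normally generated, and we kill it by surgeries on circles in the interior, framed so that the spin structure extends. We may hence assume that $\pi_1(W)=P$.

The boundary $M$ is the union of $X$, of $\Sigma\times S^1\times[0,1]$ and of $X'$. Glue $\Sigma\times D^2\times[0,1]$ to $W$ along the middle part. We obtain a manifold $V$ whose boundary consists of two copies of $S^4$, and in which $\Sigma\times\{0\}\times[0,1]$ is a concordance from $\Sigma$ to $\Sigma'$. Let $\ov V$ be the closed manifold obtained by capping off $V$ with two $5$--balls. It is spin, because the spin structure of $X$ comes from $S^4$. It is simply connected, because the meridians normally generate $P$.

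\emph{Step 2.} We claim that every class in $H_2(\ov V)$ is represented by a sphere embedded in the interior of $W$, with trivial normal bundle.

The group $H_2(V,W)$ is freely generated by the $\ell$ meridian disks, whose boundaries form a basis of $H_1(W)=H_1(P)$. Hence $H_2(W)\to H_2(V)=H_2(\ov V)$ is onto. Next, $H_2(X)$ surjects onto $H_2(G)$, hence onto $H_2(P)$. By Hopf's exact sequence
\[
\pi_2(W)\to H_2(W)\to H_2(P)\to0,
\]
every class in $H_2(W)$ is the sum of a spherical class and of a class coming from $X$. The latter vanishes in $\ov V$, since $X$ lies in a $4$--sphere. Finally, spheres are generically embedded in dimension $5$, and their normal bundles are trivial since $W$ is spin. This proves the claim.

\emph{Step 3.} A closed simply connected spin $5$--manifold is stably parallelizable. Kervaire and Milnor \cite[\S5]{KM} show that such a manifold is turned into a homotopy sphere by finitely many surgeries on $2$--spheres. At each stage, their argument only prescribes the homology class of the sphere to be used. By Step 2, we can choose this sphere in the interior of $W$. The surgery changes neither the boundary of $W$ nor its fundamental group, and $W$ remains spin, so that Step 2 applies again.

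After finitely many such surgeries, all disjoint from $\Sigma\times D^2\times[0,1]$, the manifold $\ov V$ is a homotopy $5$--sphere. It is then diffeomorphic to $S^5$ \cite{KM,Sma}. Two disjoint balls embedded in $S^5$ can be moved to a standard position, so $V$ is diffeomorphic to $S^4\times[0,1]$ by a map which is the identity on both ends. Hence $\Sigma$ and $\Sigma'$ are concordant.\qed

\end{document}
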